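\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\malc}{\mathbin{\text{\textcircled{\scriptsize m}}}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\sep}{\mathord{|}}
\newcommand{\EXS}{\mathrm{EXPSPACE}}
\newcommand{\PS}{\mathrm{PSPACE}}

\title[Dot-depth and two-sided complexity]{Dot-depth and two-sided Krohn--Rhodes complexity are not elementary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lower bounds are proved for the cost of locating a finite monoid, given by its multiplication table, in the classical hierarchies of semigroup theory. For every $k\ge0$ it is $k$-$\EXS$-hard to decide whether a star-free language, given by its syntactic monoid, has dot-depth at most $3k+7$. The same holds in the Straubing--Th\'erien, modulo and group hierarchies. It is also $k$-$\EXS$-hard to decide whether a finite monoid has two-sided Krohn--Rhodes complexity at most $k+1$, and this reduction applies to one-sided complexity as well. Hence none of these invariants can be computed in elementary time.
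\end{abstract}

\maketitle

\section{Introduction and Background}
By the theorem of Krohn and Rhodes \cite{KR}, every finite semigroup $S$ can be built from groups and aperiodic semigroups by wreath products and division. The least number of group layers needed is the \emph{complexity} $c(S)$. The left-right symmetric version of this decomposition leads to the \emph{two-sided complexity} $c_2(S)\le c(S)$, see \cite[Chapter 5]{RS}. Both numbers vanish on aperiodic semigroups. There their role is taken by the \emph{dot-depth} of Cohen and Brzozowski \cite{CB}, which counts the alternations of concatenation and Boolean operations in a star-free expression or, equivalently, the quantifier alternations in a first-order sentence \cite{Thomas}. The computation of complexity and of dot-depth are the two key problems of the subject singled out in the survey \cite{Asurvey}.

For concrete semigroups one can often close the gap between two simple estimates. In this way Auinger \cite{Au} determined the complexity of the Brauer and annular semigroups, bounding it from above by the depth and the Ideal Theorem, and from below by means of the type II subsemigroup. Their planar relatives, the Jones semigroups, have complexity zero but generate all aperiodic monoids \cite{Au2}, so their dot-depth is unbounded \cite{BK}. The question behind such computations is what it takes to find these invariants for an arbitrary semigroup. For $c$, a decision procedure has been announced by Margolis, Rhodes and Schilling \cite{MRS1,MRS2}; we do not use it. For dot-depth, algorithms were given at level one by Knast \cite{Knast} and at levels two and three by Place and Zeitoun \cite{PZhigher,PZthree}. The lower bounds known to us stop at polynomial space. Aperiodicity is $\PS$-complete for automata \cite{CH}, although it is trivial for multiplication tables. \emph{Separation} is $\PS$-hard at levels $\frac32$ and $2$ of the Straubing--Th\'erien hierarchy \cite{PZcomplexity}. Stockmeyer's non-elementary bound \cite{Stock} concerns inputs given by expressions or formulas, and says nothing about tables.

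We show that the cost of all three invariants is at least a tower of exponentials whose height grows linearly with the level, even when the input is a multiplication table. For $m\ge 3k+7$, membership in the levels $m-\frac12$ and $m$ of the dot-depth hierarchy is $k$-$\EXS$-hard, and the same is true in the Straubing--Th\'erien, modulo and group hierarchies (Theorem \ref{mainD}). Deciding whether $c_2(S)\le k+1$ is $k$-$\EXS$-hard, and so is deciding whether $c(S)\le k+1$ (Theorem \ref{mainG}). In particular, no family of tests computable in elementary time can determine any of these invariants in general.

The idea is that a bounded number of additional levels pays for an exponential compression of automata. We write the run of a huge automaton into the word that it reads, using symbols which look alike at level $n$ but can be told apart at level $n+1$. Correctness of the run is a conjunction of many small conditions. We then build small automata whose languages can be inseparable, at a slightly higher level, only if all these conditions hold at once. Since the outcome is again a separation problem, the step can be repeated. Several ingredients are borrowed. Checking a computation by many small automata goes back to Kozen \cite{Kozen}, and arranging these around a cycle of prime length to Cho and Huynh \cite{CH}. Gaining one exponential per round is the plan of \cite{Stock}, and passing to succinct instances is a standard device \cite{PY}. Raising the level by quantification over blocks comes from the strictness proofs in \cite{BK,Thomas}. Nested iterations, and the recording of runs in order to obtain small monoids, occur in \cite{PZcomplexity}. The profinite (in)equalities we use are those of Pin and Weil \cite{PWmalcev,PWpol}.

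Section \ref{prelim} fixes notation and recalls the two kinds of hierarchies. Section \ref{hidden} contains the constructions common to both. Krohn--Rhodes complexity, which is the easier case, is treated in Section \ref{complexity}, and dot-depth in Section \ref{dotdepth}. General references are \cite{Abook,RS}.

\section{Preliminaries}\label{prelim}
\subsection{Words}
The empty word is $1$. The free profinite monoid on a finite alphabet $A$ is $\widehat{A^*}$, and $\overline L$ is the closure in it of a regular language $L$. Disjoint regular languages have disjoint closures. As usual $x^\omega=\lim x^{i!}$ and $x^{\omega\pm1}=\lim x^{i!\pm1}$. A \emph{substitution} is a continuous morphism $\widehat{A^*}\to\widehat{D^*}$ which maps no letter to $1$.

For $P\subseteq D^+$, let $\Av(P)$ be the set of words having no factor in $P$, taken over whichever alphabet containing $D$ is under consideration. This language is closed under factors, and it contains a word as soon as it contains the maximal factors of that word over $D$.

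Put $\exp_0(t)=t$ and $\exp_{k+1}(t)=2^{\exp_k(t)}$. The class $k$-$\EXS$ consists of the problems decidable in space $\exp_k(t^{O(1)})$ on inputs of length $t$. Thus $0$-$\EXS$ is $\PS$. Hardness refers to polynomial time many-one reductions.

\subsection{Krohn--Rhodes complexity}
Complexity is monotone under division and satisfies
$$c(S\times T)=\max\{c(S),c(T)\},\qquad c(S\wr T)\le c(S)+c(T).$$
The Ideal Theorem \cite[Theorem 4.9.17]{RS} states that $c(S)\le c(I)+c(S/I)$ for every ideal $I$ of $S$. By the complexity of a deterministic automaton or of a regular language we mean that of its transition monoid or syntactic monoid. An automaton $\mathcal B$ is \emph{driven by} $\mathcal A$ if it reads the current letter together with the current state of $\mathcal A$. The transition monoid of this cascade embeds in a wreath product, so its complexity is at most the sum of the two complexities.

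The languages of complexity at most $n$ form a variety containing the star-free languages. This variety is closed under concatenation, by Straubing's theorem \cite{Straubing} and the Fundamental Lemma of Complexity \cite[Chapter 4]{RS}.

\begin{lemma}\label{reset}
Let $\mu\colon D^*\to M$ be a morphism to a finite monoid, and let $\$\notin D$. There is an automaton of complexity at most $c(M)$ whose state is always the $\mu$-image of the word read since the last $\$$.
\end{lemma}
\begin{proof}
Take $M$ as state set, let $D$ act by right translations, and let $\$$ act as the constant map to $1$. The constant maps form an aperiodic ideal of the transition monoid, and the Rees quotient divides $M\times\{0,1\}$. Apply the Ideal Theorem.
\end{proof}

Let $\mathbf A$ be the pseudovariety of aperiodic semigroups, and $L\mathbf G$ that of the semigroups $S$ in which $eSe$ is a group for every idempotent $e$. The Mal'cev product $\mathbf U\malc\mathbf V$ is generated by the semigroups having a morphism to a member of $\mathbf V$ under which the preimages of idempotents lie in $\mathbf U$. Put
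$$\mathbf K_0=\mathbf A,\qquad \mathbf K_{n+1}=\mathbf A\malc(L\mathbf G\malc\mathbf K_n).$$
The two-sided complexity $c_2(S)$ is the least $n$ with $S\in\mathbf K_n$. Considering the projections of wreath products shows that $c_2\le c$. The next lemma follows directly from the definition of $\malc$; see \cite{PWmalcev}.

\begin{lemma}\label{malcev}
Let $e,f,g$ be non-empty profinite words, with $e$ and $f$ idempotent. If $\mathbf V$ satisfies $e=f$, then $L\mathbf G\malc\mathbf V$ satisfies $(efe)^\omega=e$. If $\mathbf V$ satisfies $g=g^2$, then $\mathbf A\malc\mathbf V$ satisfies $g^\omega=g^{\omega+1}$.
\end{lemma}

\subsection{Concatenation hierarchies}
Level $0$ of a concatenation hierarchy is its \emph{basis}, a Boolean algebra of regular languages closed under quotients. Level $n+\frac12$ consists of the finite unions of marked products $L_0a_1L_1\cdots a_hL_h$, where $h\ge0$, the $a_i$ are letters and the $L_i$ have level $n$. Level $n+1$ is the Boolean closure of level $n+\frac12$. Each half level is closed under finite unions and intersections, quotients and concatenation \cite{Arfi,PZgeneric}.

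The basis $\{\emptyset,A^*\}$ gives the \emph{Straubing--Th\'erien hierarchy}. We write $\Sigma_n$ for its level $n-\frac12$. This class is closed under inverse morphisms. The basis $\{\emptyset,\{1\},A^+,A^*\}$ gives the \emph{dot-depth hierarchy}. Length conditions modulo integers give the \emph{modulo hierarchy}, and the languages recognized by finite groups give the \emph{group hierarchy} \cite{MP}. All four bases are contained in the Boolean algebra $\mathcal G^+$ generated by the group languages and $\{1\}$.

For profinite words $x,y$ and $n\ge1$, write $x\le_n y$ if $x\in\overline L$ implies $y\in\overline L$ for every $L$ of level $n-\frac12$ \emph{over the basis $\mathcal G^+$}. Define $\le_0$ in the same way from $\mathcal G^+$ itself. These are closed preorders, compatible with multiplication because the levels are closed under quotients. If $x\le_{n+1}y$, then no language of level $n$ distinguishes $x$ from $y$, so $x\le_ny\le_nx$.

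The preorders are also preserved by substitutions. Indeed, the preimage of a marked product under a morphism is a finite union of marked products of preimages of quotients of its factors. By induction, all levels over $\mathcal G^+$ are therefore closed under inverse non-erasing morphisms. Modulo any given syntactic congruence, a substitution agrees with such a morphism.

The following inequality is essentially that of \cite{PWpol}.

\begin{lemma}\label{insertion}
If $n\ge1$, $g\ne1$ is idempotent and $z\le_{n-1}g$, then $g\le_n gzg$.
\end{lemma}
\begin{proof}
We have $gzg\le_{n-1}g$, and also $g\le_{n-1}gzg$: by symmetry of $\le_0$ if $n=1$, and by induction otherwise. Let $g\in\overline L$, where $L=L_0a_1\cdots a_hL_h$ and the $L_i$ have level $n-1$. Choose finite words $u\ne1$ and $v$ having the same images as $g$ and $z$ in the syntactic monoids of $L,L_0,\dots,L_h$. Then $u^{h+1}\in L$. One of the $h+1$ copies of $u$ contains no marked letter, so it lies inside a factor from some $L_i$. Replacing this copy by $uvu$ keeps that factor in $L_i$. Thus $u^svu^t\in L$ for some $s,t\ge1$, and $gzg\in\overline L$.
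\end{proof}

\subsection{Two settings}
In order to treat both problems together, we define classes $\W_n$ and relations $\preceq_n$ in two ways.
\begin{itemize}
\item[(G)] For $n\ge0$, let $\W_n$ be the class of languages of complexity at most $n$. Let $x\preceq_ny$ mean that either $x=y=1$, or $x,y\ne1$ and $\mathbf K_n$ satisfies $x=y$.
\item[(D)] For $n\ge2$, let $\W_n=\Sigma_n$. For all $n$, let $\preceq_n$ be $\le_n$.
\end{itemize}
In both settings $\preceq_n$ is a closed preorder compatible with multiplication and substitutions. We write $\approx_n$ for the associated equivalence. The class $\W_n$ is closed under finite unions and intersections, concatenation and inverse morphisms. It contains $\{a\}$ and $B^*$ for every letter $a$ and every subalphabet $B$. Hence membership in $\W_n$ is unaffected by enlarging the alphabet. Boolean combinations of members of $\W_n$ lie in $\W_n$ in setting (G), and in $\W_{n+1}$ in setting (D).

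A pair $(L_1,L_2)$ of regular languages is \emph{$n$-separable} if some $K\in\W_n$ \emph{separates} it, that is, $L_1\subseteq K$ and $K\cap L_2=\emptyset$. The pair is \emph{$n$-linked} if $x\preceq_ny$ for some $x\in\overline{L_1}$ and $y\in\overline{L_2}$. Note that separability refers to the smallest of the hierarchies in question, and linkage to the largest.

An \emph{$n$-tag} is a triple $(T,p,q)$ with $T\subseteq B^*$ and $p,q\in\widehat{B^*}$, for some alphabet $B$, such that
$$T\in\W_{n+1},\qquad p\notin\overline T,\qquad q\in\overline T,\qquad p\approx_nq.$$
Tags exist in both settings (Corollaries \ref{tagsG} and \ref{tagsD}).

\section{Hidden runs}\label{hidden}
\subsection{Encodings}
Put $A_\square=A\cup\{\square\}$, where $\square$ is a new letter, the \emph{blank}. A \emph{double automaton} over $A$ is a finite nondeterministic automaton with labels in $A_\square$, a blank loop at every state, two distinct initial states $i_1,i_2$ and one final state. It accepts the pair $(L_1,L_2)$, where $L_j$ is obtained by erasing the blanks from the labels of the paths from $i_j$ to the final state. Any two automata over $A$ can be combined into a double automaton. A double automaton is \emph{succinct} if its state set is some $\{0,1\}^s$ and its transition relation is given by a Boolean circuit of fan-in two.

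A decision problem $X$ is \emph{encoded at level $n$} if, for some fixed alphabet, one can compute from each input $w$ in logarithmic space a double automaton whose pair is $n$-linked if $w\in X$ and $n$-separable if $w\notin X$. Using succinct automata instead, we get the notion of being \emph{succinctly encoded}.

\begin{lemma}\label{padding}
\textup{(a)} Let $X\in\PS$. From $w$ one can compute in logarithmic space a succinct automaton accepting $(\{1\},\{1\})$ if $w\in X$, and $(\emptyset,\emptyset)$ otherwise.

\textup{(b)} If every problem in $k$-$\EXS$ is encoded at level $n$, then every problem in $(k+1)$-$\EXS$ is succinctly encoded at level $n$.
\end{lemma}
\begin{proof}
Consider a nondeterministic machine which starts in one of two modes with $w$ on its work tape, uses space polynomial in $|w|$, reads a word over $A$ from left to right, and has a unique accepting configuration. Label its reading steps by the letter read and its other steps by $\square$, and add blank loops. The configurations then form a succinct automaton, whose circuit is constructible in logarithmic space. For (a), let the machine decide $X$ without reading anything.

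For (b), let $X$ be in $(k+1)$-$\EXS$. Pad each input $w$ to a word $w'$ of length $2^{|w|^d}+|w|$. For suitable $d$ the padded problem lies in $k$-$\EXS$, so it is encoded by automata $\mathcal A(w')$. The states of $\mathcal A(w')$ have names of length polynomial in $|w|$. Its transitions and its initial and final states can be recognized in space polynomial in $|w|$, by rerunning the encoding algorithm without storing $w'$ or the output. So a machine as above can simulate $\mathcal A(w')$: it stores the current state, and repeatedly guesses and verifies a transition.
\end{proof}

\subsection{Rows}
Let $\mathcal A$ be a double automaton over $A$, accepting $(L_1,L_2)$, and let $\lambda$ be an injective map from its set of transitions to $\{0,1\}^r$. Fix a regular language $T\subseteq B^*$, and let $D$ be the disjoint union of $A_\square$, $B$ and a new letter $\sep$. A \emph{row} is a word
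$$a\,t_1\sep t_2\sep\cdots t_r\sep\qquad(a\in A_\square,\ t_i\in B^*).$$
Its $i$-th field is \emph{lit} if $t_i\in T$. Its \emph{value} is the pair $(a,\beta)$, where $\beta\in\{0,1\}^r$ indicates the lit fields. The row \emph{represents} a transition $\delta$ if $a$ is the label of $\delta$ and $\beta=\lambda(\delta)$.

Let $H_j\subseteq D^+$ be the set of non-empty products of rows which represent the successive transitions of a path from $i_j$ to the final state. Since the first row determines the initial state, $H_1\cap H_2=\emptyset$.

\begin{lemma}\label{hiding}
If $(L_1,L_2)$ is $n$-separable, then so is $(H_1,H_2)$. If $(L_1,L_2)$ is $n$-linked and $(T,p,q)$ is an $n$-tag, then $(H_1,H_2)$ is $n$-linked.
\end{lemma}
\begin{proof}
The morphism $D^*\to A^*$ erasing all letters outside $A$ maps $H_j$ into $L_j$. This gives the first statement.

For the second, let $s$ be the number of states of $\mathcal A$. Put $\varphi(a)=a(p\sep)^r$ for $a\in A_\square$, and let $\psi$ be the substitution $a\mapsto\varphi(a)\varphi(\square)^s$ $(a\in A)$. Each $u=a_1\cdots a_h\in L_j$ is accepted along a path with label $\square^sa_1\square^s\cdots a_h\square^s$: remove blank cycles, and then add blank loops. Replace each transition of this path by its row, writing $q$ in the fields which are to be lit and $p$ in the others. This yields $\tilde u\in\overline{H_j}$, and $p\approx_nq$ implies $\tilde u\approx_n\varphi(\square)^s\psi(u)$.

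By compactness, for each $x\in\overline{L_j}$ there is $\tilde x\in\overline{H_j}$ with $\tilde x\approx_n\varphi(\square)^s\psi(x)$. Hence $x\preceq_ny$ implies $\tilde x\preceq_n\tilde y$.
\end{proof}

Call a language \emph{local} if it consists of all non-empty products of rows which satisfy given conditions on the values of the first row, the last row, each single row and each pair of consecutive rows. The languages $H_1$, $H_2$ and $H_1\cup H_2$ are local.

\begin{lemma}\label{local}
Let $T\in\W_m$ and let $R$ be local. Then $D^*\setminus R$ belongs to $\W_m$ in setting \textup{(G)}, and to $\W_{m+1}$ in setting \textup{(D)}.
\end{lemma}
\begin{proof}
A word lies outside $R$ exactly if one of the following holds.
\begin{itemize}
\item It does not begin with a letter of $A_\square$.
\item It has a factor in $A_\square(B\cup\{\sep\})^*$ which is not a row and is followed by a letter of $A_\square$ or by the end of the word.
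\item It has a forbidden prefix, suffix or factor consisting of one or two rows.
\end{itemize}
The set of all rows lies in $\W_m$, and the rows of a given value form a product of letters and copies of $T$ and $B^*\setminus T$. So $D^*\setminus R$ is a finite union of products of Boolean combinations of members of $\W_m$.
\end{proof}

We make two choices of $\lambda$. The first is for succinct automata.

\begin{lemma}\label{conjuncts}
Fix $A$ and $T\in\W_m$. Given a succinct automaton, one can choose $\lambda$, and compute in logarithmic space deterministic automata for languages $R_1,R_2,C_1,\dots,C_l$, so that
\begin{enumerate}
\item $R_1$ and $R_2$ are disjoint and local;
\item $C_i=\Av(P_i)$, where $P_i\subseteq D^+$ and $P_i\in\W_m$;
\item $H_j=R_j\cap C_1\cap\dots\cap C_l$ for $j=1,2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The input wires of the circuit carry the source, the label and the target of a transition. Let $\lambda(\delta)$ list the values of all wires on input $\delta$, each followed by its negation. Thus there is one field for each wire and each truth value.

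Let $R_j$ consist of the non-empty products of rows with the following properties. In each row exactly one of the two fields of each wire is lit, the label wires agree with the first letter of the row, and the output wire is true. Moreover, the first row has source $i_j$, and the last row has the final state as its target. An automaton of polynomial size checks this.

A word of $R_j$ lies outside $H_j$ exactly if it contains one of two kinds of error: some gate is evaluated incorrectly in some row, or some bit of the target of a row differs from that bit of the source of the next row. Each error is witnessed by at most three specified fields being lit, in one row or in two consecutive rows. Let $P_1,\dots,P_l$ be the polynomially many corresponding sets of factors. Each is a language $A_\square X_1\sep\cdots X_r\sep$ with all $X_i\in\{T,B^*\}$, or a product of two such languages. So $P_i\in\W_m$.

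Finally, $P_i$ has a deterministic automaton with $O(r)$ states. Its words begin with a letter of $A_\square$ and contain at most two such letters. An automaton for $\Av(P_i)$ therefore has to follow at most two attempted matches at a time, and needs only $O(r^2)$ states.
\end{proof}

The second choice is for automata given explicitly, and it produces small monoids. Let $r$ be the number of transitions, and let $\lambda$ map these to the unit vectors. We call this the \emph{unary coding}. Let $S$ be a set of new letters. The \emph{type} of a word $w_0s_1w_1\cdots s_hw_h$, with $w_i\in D^*$ and $s_i\in S$, is obtained by replacing each $w_i$ with one of four symbols, according as $w_i$ is in $H_1$, is in $H_2$, is empty, or is none of these.

\begin{lemma}\label{tables}
Fix $A$, $T$, $S$ and a regular set $Q$ of types. For the unary coding, the syntactic morphism of the language of all words with type in $Q$, including the multiplication table, can be computed from $\mathcal A$ in polynomial time.
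\end{lemma}
\begin{proof}
We use the following observation. Let $Y$ and $Z$ be disjoint alphabets, and let $\mu\colon Y^*\to M$ and $\nu\colon(M\cup Z)^*\to M'$ be morphisms. Identify words over $Y$ which have the same image under $\mu$. Identify words $w_0z_1w_1\cdots z_hw_h$ with $h\ge1$ which have the same triple
$$\bigl(\mu(w_0),\ \nu(z_1\mu(w_1)z_2\cdots z_h),\ \mu(w_h)\bigr).$$
This is a congruence of index at most $|M|+|M|^2|M'|$, and the class of a word determines $\nu(\mu(w_0)z_1\cdots z_h\mu(w_h))$. We apply this three times, each time taking as $M$ the quotient obtained before.

First let $Y=B$ and $Z=\{\sep\}$, and let $\mu$ recognize $T$ and $\{1\}$. Let $\nu$ record the number of bars (up to $r+1$), the number of lit fields (up to $2$), the number of bars before the first lit field (up to $r+1$), and the last symbol. The quotient has order $O(r^2)$. It recognizes $\{1\}$ and, for each $i$, the set of words $t_1\sep\cdots t_r\sep$ in which only the $i$-th field is lit.

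Next let $Z=A_\square$. Membership in $H_1$, $H_2$ and $\{1\}$ is now decided, over an alphabet of polynomial size, by a prefix and a suffix of bounded length and by the absence of certain factors of bounded length. So $M'$ can be taken of polynomial order.

Finally let $Z=S$, and let $M'$ be the fixed syntactic monoid of $Q$. All these tables can be written down in polynomial time, and so can the syntactic quotient of the submonoid generated by the letters.
\end{proof}

\section{Krohn--Rhodes complexity}\label{complexity}
This section takes place in setting (G). A single construction both raises the level and enforces a conjunction.

Let $R_1,R_2\subseteq D^*$ be disjoint regular languages and let $\ell$ be a prime. For $j\in\mathbb Z/\ell$ let $C_j=\Av(P_j)$, with $P_j\subseteq D^+$ regular and possibly empty, and put $C=\bigcap_jC_j$. Take new letters $\#$ and $\$$. A \emph{segment} is a word $w=u_1\#\cdots u_h\#$ with $h\ge1$ whose \emph{blocks} $u_i$ lie in $R_1\cup R_2$. Its \emph{weight} $\varepsilon(w)$ is $1$ if some block lies in $R_2$, and $0$ otherwise. A word $w_1\$\cdots w_h\$$, where $h\ge0$ and the $w_i$ are segments, is \emph{admissible} if
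$$w_i\in C_{\varepsilon(w_1)+\dots+\varepsilon(w_{i-1})}\qquad\text{for all }i.$$
Let $G_1$ and $G_2$ be the sets of admissible words whose total weight modulo $\ell$ is $0$ and $1$, respectively. They are disjoint.

Only one of the languages $C_j$ has to be checked on each segment. Hence deterministic automata for $G_1$ and $G_2$ can be computed in logarithmic space from deterministic automata for $R_1$, $R_2$ and the $C_j$.

\begin{lemma}\label{cycle}
\textup{(a)} If $(R_1\cap C,R_2\cap C)$ is $n$-linked, then $(G_1,G_2)$ is $(n+1)$-linked.

\textup{(b)} If $(R_1\cap C,R_2\cap C)$ is $n$-separable, and $R_1$, $R_2$ and all $C_j$ belong to $\W_{n+1}$, then $G_1,G_2\in\W_{n+1}$.

\textup{(c)} Let $R_1=\emptyset$, and let $R_2$ and all $C_j$ belong to $\W_0$. If $R_2\cap C\ne\emptyset$, then $(G_1,G_2)$ is $0$-linked. Otherwise $G_1,G_2\in\W_0$.
\end{lemma}
\begin{proof}
(a) Let $x\in\overline{R_1\cap C}$ and $y\in\overline{R_2\cap C}$, with $x\preceq_ny$. Put
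$$e=(x\#)^\omega,\qquad f=(y\#)^\omega,\qquad g=(efe)^\omega\$\,(e\$)^{\omega-1}.$$
The pseudovariety $\mathbf K_n$ satisfies $e=f$. By Lemma \ref{malcev}, $L\mathbf G\malc\mathbf K_n$ satisfies $g=(e\$)^\omega$, and hence $g=g^2$. By the same lemma, $\mathbf K_{n+1}$ satisfies $g^\omega=g^{\omega+1}$.

Now $e$ is a limit of segments of weight $0$ lying in $C$, and $(efe)^\omega$ is a limit of segments of weight $1$ lying in $C$. So $g$ is a limit of words of total weight $1$ all of whose segments lie in $C$. All products of such words are admissible. Therefore $g^\omega\in\overline{G_1}$ and $g^{\omega+1}\in\overline{G_2}$.

(b) Let $K\in\W_n$ be a separator. For $w\in(D\cup\{\#\})^*$ put $\gamma(w)=1$ if some block of $w$ lies outside $K$, and $\gamma(w)=0$ otherwise. Then $\gamma^{-1}(1)\in\W_n$. Since $C$ is closed under factors,
\begin{equation}\label{agree}
\gamma(w)=\varepsilon(w)\quad\text{for every segment }w\in C.
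\end{equation}
We build a cascade of four automata. Below, $w$ is the word read since the last $\$$.

By Lemma \ref{reset} there is an automaton $\mathcal A_1$ of complexity at most $n$ whose state determines $\gamma(w)$. Let $\mathcal A_2$, driven by $\mathcal A_1$, keep a number $s\in\mathbb Z/\ell$, initially $0$, and add $\gamma(w)$ to it at each $\$$. This is a group automaton, so the cascade of $\mathcal A_1$ and $\mathcal A_2$ has complexity at most $n+1$.

By Lemma \ref{reset} again, there is an automaton $\mathcal A_3$ of complexity at most $n+1$ whose state determines whether $w$ is empty, whether it is a segment, its weight, and which $C_j$ contain it. We run it in parallel with the first two.

Let $\mathcal A_4$, driven by these three, keep a number $o\in\mathbb Z/\ell$, initially $0$. At each $\$$ it applies the partial map
$$o\longmapsto o+\varepsilon(w)-\gamma(w),\qquad\text{defined if $w$ is a segment and }w\in C_{o+s},$$
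and it moves to a sink if the map is undefined. By induction, the sink is avoided exactly as long as the word up to the last $\$$ is admissible, and in that case $o+s$ is the total weight. So the cascade recognizes $G_1$ and $G_2$.

If the displayed map is total, then $w\in C$, and the map is the identity by \eqref{agree}. Hence the transition monoid of $\mathcal A_4$ consists of the identity and of partial translations of $\mathbb Z/\ell$ with proper domain. As $\ell$ is prime, each of these is idempotent or nilpotent. Thus $\mathcal A_4$ is aperiodic, and the whole cascade has complexity at most $n+1$.

(c) If $x\in R_2\cap C$, put $g=x\#\$$. Then $g^\omega\in\overline{G_1}$, $g^{\omega+1}\in\overline{G_2}$ and $g^\omega\preceq_0g^{\omega+1}$. If $R_2\cap C=\emptyset$, then no segment lies in $C$, so \eqref{agree} holds with $\gamma=0$. The proof of (b) now applies without $\mathcal A_1$ and $\mathcal A_2$, and with $\mathcal A_3$ aperiodic.
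\end{proof}

\begin{corollary}\label{tagsG}
In setting \textup{(G)} there is an $n$-tag for every $n\ge0$.
\end{corollary}
\begin{proof}
The triple $(b(bb)^*,b^\omega,b^{\omega+1})$ is a $0$-tag. Given an $n$-tag $(T,p,q)$, put $R_1=B^*\setminus T$, $R_2=T$, $\ell=2$ and $P_0=P_1=\emptyset$. The pair $(R_1,R_2)$ is $n$-linked and $(n+1)$-separable. By Lemma \ref{cycle}, $(G_1,G_2)$ is $(n+1)$-linked and $G_2\in\W_{n+2}$. So $G_2$, together with the two linking words, is an $(n+1)$-tag.
\end{proof}

\begin{proposition}\label{encodeG}
In setting \textup{(G)}, every problem in $k$-$\EXS$ is encoded at level $k$.
\end{proposition}
\begin{proof}
Whenever Lemma \ref{conjuncts} is used, we add empty sets $P_i$ until their number is a prime $\ell$, and index them by $\mathbb Z/\ell$.

Let $k=0$. Apply Lemma \ref{conjuncts}, with $T=\{b\}$, to the automaton of Lemma \ref{padding}(a). Then $R_2$ and the $C_j$ are star-free, and $R_2\cap C=H_2$ is non-empty exactly if $w\in X$. Replace $R_1$ by $\emptyset$. By Lemma \ref{cycle}(c), the pair $(G_1,G_2)$ is an encoding at level $0$.

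Suppose the statement holds for $k$. By Lemma \ref{padding}(b), a problem in $(k+1)$-$\EXS$ is succinctly encoded at level $k$. Apply Lemma \ref{conjuncts} with the language $T$ of a $k$-tag. By Lemma \ref{hiding}, the pair $(H_1,H_2)=(R_1\cap C,R_2\cap C)$ is $k$-linked if $w\in X$, and $k$-separable otherwise. The $C_j$ lie in $\W_{k+1}$, and so do $R_1$ and $R_2$ by Lemma \ref{local}. By Lemma \ref{cycle}, $(G_1,G_2)$ is $(k+1)$-linked in the first case. In the second case it is separated by $G_1\in\W_{k+1}$.
\end{proof}

One more application of Lemma \ref{cycle} yields the main result of this section.

\begin{theorem}\label{mainG}
Let $k\ge0$ and let $X$ be in $k$-$\EXS$. From $w$ one can compute in polynomial time the multiplication table of a monoid $M_w$ such that
$$c(M_w)\le k+1\ \text{ if }w\notin X,\qquad c_2(M_w)\ge k+2\ \text{ if }w\in X.$$
Hence it is $k$-$\EXS$-hard to decide whether a monoid has two-sided complexity at most $k+1$. The same holds for $c$, and for every invariant between $c_2$ and $c$.
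\end{theorem}
\begin{proof}
Encode $X$ at level $k$, and form $H_1,H_2$ using the unary coding and a $k$-tag. These languages belong to $\W_{k+1}$ by Lemma \ref{local}. Construct $G_1,G_2$ from $R_j=H_j$, $\ell=2$ and $P_0=P_1=\emptyset$, and let $M_w$ be the syntactic monoid of $G_1$. Membership in $G_1$ is a fixed regular condition on the type of a word, with $S=\{\#,\$\}$. So Lemma \ref{tables} computes $M_w$ in polynomial time.

If $w\notin X$, then $c(M_w)\le k+1$ by Lemmas \ref{hiding} and \ref{cycle}(b). If $w\in X$, then Lemmas \ref{hiding} and \ref{cycle}(a) give a pseudoidentity of $\mathbf K_{k+1}$ with one side in $\overline{G_1}$ and the other outside it. This pseudoidentity fails in $M_w$.
\end{proof}

In particular, complexity one is already $\PS$-hard to recognize from a multiplication table.

\section{Dot-depth}\label{dotdepth}
We turn to setting (D). The cycle of the previous section is of no use here, since the automaton $\mathcal A_4$ may have large dot-depth. We raise the level and enforce the conjunction by two separate constructions.

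\subsection{Raising the level}
Let $\#\notin D$ and $E=D\cup\{\#\}$. The \emph{lift} of a pair $(L_1,L_2)$ over $D$ is the pair
$$\bigl((\#L_2)^+\#,\ \ (\#L_2)^+(\#L_1)^+(\#L_2)^+\#\bigr).$$
For $K\subseteq D^*$ put $K^\#=E^*\setminus E^*\#K\#E^*$.

\begin{lemma}\label{lift}
\textup{(a)} If $K$ separates $(L_1,L_2)$, then $K^\#$ separates the lift. If $K\in\Sigma_m$ with $m\ge2$, then the complement of $K^\#$ lies in $\Sigma_m$, and so $K^\#\in\Sigma_{m+1}$.

\textup{(b)} If $(L_1,L_2)$ is $n$-linked, $n\ge1$, then its lift is $(n+1)$-linked.
\end{lemma}
\begin{proof}
Part (a) follows from the definitions and closure under concatenation. For (b), let $x\in\overline{L_1}$ and $y\in\overline{L_2}$ with $x\le_ny$. Put $g=(\#y)^\omega$ and $z=(\#x)^\omega$. Then $z\le_ng$, so $g\#\le_{n+1}gzg\#$ by Lemma \ref{insertion}. These two words link the lift.
\end{proof}

\begin{corollary}\label{tagsD}
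In setting \textup{(D)} there is an $n$-tag for every $n\ge2$.
\end{corollary}
\begin{proof}
We have $b^\omega\le_0a^\omega$, so $a^\omega\le_1a^\omega b^\omega a^\omega$. Thus $(a^+,a^+b^+a^+)$ is $1$-linked, and it is separated by $a^*\in\Sigma_2$. After $n$ lifts we have a pair which is linked by words $p\le_{n+1}q$, and separated by a language whose complement $T$ lies in $\Sigma_{n+1}$. Then $(T,p,q)$ is an $n$-tag.
\end{proof}

\subsection{Enforcing a conjunction}
The next proposition is the heart of the matter. It imposes any number of conditions, at additive cost in size and at no cost in level.

\begin{proposition}\label{restrict}
Fix $N\ge4$ and an alphabet $D$. Let $L_1,L_2\subseteq D^*$ be given by automata. Let $C_i=\Av(P_i)$, for $1\le i\le l$, be given by deterministic automata, where $P_i\subseteq D^+$ and $P_i\in\Sigma_{N-2}$. Put $C=C_1\cap\dots\cap C_l$. Then one can compute in logarithmic space automata, over a fixed larger alphabet, for a pair which is $N$-linked if $(L_1\cap C,L_2\cap C)$ is $N$-linked, and $N$-separable if that pair is $N$-separable.
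\end{proposition}
\begin{proof}
Choose an $(N-1)$-tag $(T,p,q)$ over a new alphabet $B$, and two further new letters $\circ$ and $\bullet$. Let $E=D\cup B\cup\{\circ,\bullet\}$. For $j\ge1$ put
$$s_j=\bullet\,{\circ}^j\,\bullet,\qquad F_j=\Av(\{{\circ}^j\}),\qquad I_j(X,Y)=s_j\,X\,\bullet\,(Y\cap F_j),$$
where $X\subseteq B^*$ and $Y\subseteq E^*$. A word $s_j\,t\bullet w$ with $t\in B^*$ and $w\in F_j$ is called an \emph{item}, with \emph{head} $t$ and \emph{content} $w$. Starting from $L_1^0=L_1$ and $L_2^0=L_2$, define
\begin{align*}
L_1^j&=I_j(T,L_1^{j-1})^+\,s_j,\\
L_2^j&=F_{j+1}\ I_j(B^*\setminus T,\,C_j)\ I_j(T,L_2^{j-1})^*\,s_j .
\end{align*}
We call the item from $I_j(B^*\setminus T,C_j)$ in the second line the \emph{special} item.

By induction $L_1^j,L_2^j\subseteq F_{j+1}$, so the intersection with $F_j$ is redundant for the contents from $L_1^{j-1}$ and $L_2^{j-1}$. Each of these two languages occurs only once in the recursion. An automaton for $L_i^j$ therefore consists of one copy of the automaton for $L_i^{j-1}$ and a part of polynomial size which does not depend on that copy. Consequently, automata for $L_1^l$ and $L_2^l$ can be computed in logarithmic space.

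Put $U_j=C_{j+1}\cap\dots\cap C_l$, so that $U_0=C$, $U_l=E^*$ and $U_{j-1}=C_j\cap U_j$. It suffices to show that linkage and separability pass from the pair $(L_1^{j-1}\cap U_{j-1},\,L_2^{j-1}\cap U_{j-1})$ to the pair $(L_1^j\cap U_j,\,L_2^j\cap U_j)$.

\emph{Linkage.} Let $x\le_Ny$ link the former pair, and put
$$g=(s_j\,q\bullet x)^\omega,\qquad z=(s_j\,p\bullet x)^\omega,\qquad g'=(s_j\,q\bullet y)^\omega .$$
Then $z\le_{N-1}g$ and $g\le_Ng'$. By Lemma \ref{insertion},
$$g\,s_j\ \le_N\ gzg\,s_j\ \le_N\ gzg'\,s_j .$$
Approximate $x$ and $y$ by words of their respective languages, $q$ by words in $T$, and $p$ by words in $B^*\setminus T$. The resulting approximations of $gs_j$ lie in $L_1^j$. Those of $gzg's_j$ lie in $L_2^j$: the last item coming from $z$ is special because $x\in\overline{C_j}$, and what precedes it lies in $F_{j+1}$. All these words lie in $U_j$, since their factors over $D$ occur inside contents. So the latter pair is $N$-linked.

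\emph{Separability.} Let $K\in\Sigma_N$ separate the former pair. Put
$$Z=E^*\setminus E^*\,I_j(B^*,C_j)\,s_j\,E^*,\qquad K'=Z\ \cup\ E^*\,I_j(T,K\cap C_j)\,(s_jE^*\cap Z).$$
Informally, $K'$ says that the last item with content in $C_j$, if there is one, has its head in $T$ and its content in $K$. We have $C_j\in\Sigma_{N-1}$ and $F_j\in\Sigma_3\subseteq\Sigma_{N-1}$. Hence $Z$ is the complement of a language in $\Sigma_{N-1}$, and $K'\in\Sigma_N$.

In a product of items followed by $s_j$, the word ${\circ}^j$ occurs only inside the displayed copies of $s_j$. So every factor consisting of an item followed by $s_j$ comes from one of the displayed items.

Let $u\in L_1^j\cap U_j$ and suppose $u\notin Z$. Take the last item of $u$ whose content lies in $C_j$. Its head is in $T$. Its content lies in $L_1^{j-1}\cap C_j\cap U_j\subseteq K$, because $U_j$ is closed under factors. The rest of $u$ lies in $s_jE^*\cap Z$. Thus $u\in K'$.

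Let $v\in L_2^j\cap U_j$. The special item shows that $v\notin Z$. Suppose that $v=v_1\iota v_2$ with $\iota\in I_j(T,K\cap C_j)$ and $v_2\in s_jE^*\cap Z$. Since $v_2\in Z$, it begins strictly after the beginning of the special item. Hence it begins with one of the later displayed copies of $s_j$, and $\iota$ is the displayed item preceding this copy. The head of $\iota$ is in $T$, so $\iota$ is not the special item. Its content therefore lies in $L_2^{j-1}\cap C_j\cap U_j$, which is disjoint from $K$. This contradiction shows that $v\notin K'$.
\end{proof}

\begin{proposition}\label{encodeD}
In setting \textup{(D)}, every problem in $k$-$\EXS$ is encoded at level $3k+5$.
\end{proposition}
\begin{proof}
By Lemma \ref{padding}(a), every problem in $\PS$ is succinctly encoded at level $2$. In view of Lemma \ref{padding}(b), it suffices to show that a problem succinctly encoded at level $n\ge2$ is encoded at level $n+3$.

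Apply Lemma \ref{conjuncts} with the language $T$ of an $n$-tag, so that all $P_i$ lie in $\Sigma_{n+1}$. By Lemma \ref{hiding}, the pair $(R_1\cap C,R_2\cap C)$ is $n$-linked if $w\in X$, and $n$-separable otherwise. Let $(L_1,L_2)$ be obtained from $(R_1,R_2)$ by three lifts. The letters added by the lifts do not occur in the $P_i$. Hence $(L_1\cap C,L_2\cap C)$ is the threefold lift of $(R_1\cap C,R_2\cap C)$. By Lemma \ref{lift} it is $(n+3)$-linked or $(n+3)$-separable, respectively. Now apply Proposition \ref{restrict} with $N=n+3$.
\end{proof}

\subsection{From separation to membership}
It remains to replace a pair of automata by a single aperiodic monoid.

\begin{theorem}\label{mainD}
Let $k\ge0$, let $m\ge3k+7$, and let $X$ be in $k$-$\EXS$. From $w$ one can compute in polynomial time the syntactic morphism, including the multiplication table, of a star-free language $L_w$ over a fixed alphabet such that
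\begin{enumerate}
\item if $w\notin X$, then $L_w$ has level $m-\frac12$ in the Straubing--Th\'erien hierarchy;
\item if $w\in X$, then $L_w$ does not have level $m$ over the basis $\mathcal G^+$.
\end{enumerate}
Hence membership in the levels $m-\frac12$ and $m$ is $k$-$\EXS$-hard in every concatenation hierarchy whose basis is contained in $\mathcal G^+$. This includes the dot-depth, Straubing--Th\'erien, modulo and group hierarchies.
\end{theorem}
\begin{proof}
Put $n=3k+5$ and $h=m-n+1\ge3$. Encode $X$ at level $n$, and form $H_1,H_2\subseteq D^+$ using the unary coding and an $n$-tag. Take new letters $\#_1,\dots,\#_h$, and let $E$ be the resulting alphabet. For $K\subseteq D^*$ write $K^{(h)}=(\cdots(K^{\#_1})^{\#_2}\cdots)^{\#_h}$. Put
$$V=\Av\bigl(\#_1\,(D^*\setminus(H_1\cup H_2))\,\#_1\bigr),\qquad L_w=E^*\setminus\bigl(H_1^{(h)}\cap V\bigr).$$
By Lemma \ref{local}, $L_w$ is star-free and $E^*\setminus V\in\Sigma_{n+2}\subseteq\Sigma_m$. Membership in $L_w$ is a fixed regular condition on the type of a word, with $S=\{\#_1,\dots,\#_h\}$. So Lemma \ref{tables} computes the syntactic morphism in polynomial time.

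Let $w\notin X$. By Lemma \ref{hiding} some $K\in\Sigma_n$ separates $(H_1,H_2)$, so $K$ and $H_1$ agree on $H_1\cup H_2$. Since $V$ is closed under factors, induction on the number of lifts shows that $K^{(h)}\cap V=H_1^{(h)}\cap V$. By Lemma \ref{lift}(a), the complement of $K^{(h)}$ lies in $\Sigma_{n+h-1}=\Sigma_m$. Hence $L_w\in\Sigma_m$.

Let $w\in X$. By Lemmas \ref{hiding} and \ref{lift}(b), the $h$-fold lift of $(H_1,H_2)$ is linked by words $x\le_{m+1}y$. Both languages of this lift are contained in $V$. The lift is separated by $H_1^{(h)}$, because $H_1$ separates $(H_1,H_2)$. So $x\notin\overline{L_w}$ and $y\in\overline{L_w}$. But no language of level $m$ over $\mathcal G^+$ distinguishes $x$ from $y$.

The last statement follows because each level grows with the basis.
\end{proof}

The full levels of the Straubing--Th\'erien hierarchy are varieties of languages. For them, Theorem \ref{mainD} is a statement about the multiplication table alone: membership in the corresponding pseudovarieties of aperiodic monoids is $k$-$\EXS$-hard from level $3k+7$ on.

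\begin{corollary}
There is no algorithm running in elementary time which computes the dot-depth of a star-free language from its syntactic morphism. Nor is there one which computes the Straubing--Th\'erien level of an aperiodic monoid, or the two-sided or one-sided complexity of a monoid, from its multiplication table.
\end{corollary}
\begin{proof}
Suppose such an algorithm runs in time $\exp_k(t^{O(1)})$. By Theorem \ref{mainD} or Theorem \ref{mainG}, applied with $k+1$, every problem in $(k+1)$-$\EXS$ then lies in $k$-$\EXS$. This contradicts the space hierarchy theorem.
\end{proof}

We have proved no upper bounds. Our constructions gain one exponential for each group layer, but only one for every three levels of dot-depth, and we do not know whether the factor three is necessary. We also leave open whether some single level of the dot-depth hierarchy is already non-elementary.

\end{document}
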